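# A short proof of the higher systolic inequalities for Besse contact forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbondandolo, Lange and Mazzucchelli proved that the local maximizers of the higher systolic ratios on a closed 3-manifold are the Besse contact forms. We give a short, elementary proof of their theorem, including the equality case. It rests on one explicit averaging formula and on integration by parts. The same proof lowers the required closeness from $C^3$ to $C^2$ and extends to every dimension.

## 1. Introduction

Let $Y$ be a closed connected 3-manifold. All forms and maps are smooth. A contact form $\lambda$ has a Reeb vector field $R_\lambda$, a Reeb flow $\phi_\lambda^t$, and a volume $\operatorname{vol}(\lambda)=\int_Y\lambda\wedge d\lambda>0$, where $Y$ is oriented by $\lambda\wedge d\lambda$.

A *closed orbit* is a Reeb trajectory together with a positive period, not necessarily the minimal one. Thus iterates count as different closed orbits. For $k\ge1$ set
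$$
\tau_k(\lambda)=\inf\{\tau>0:\lambda\text{ has at least }k\text{ closed orbits of period}\le\tau\},
\qquad
\rho_k(\lambda)=\frac{\tau_k(\lambda)^2}{\operatorname{vol}(\lambda)}.
$$
These numbers are finite, since every Reeb flow on $Y$ has a closed orbit [T]. The ratio $\rho_k$ is invariant under diffeomorphisms and rescalings.

The form $\lambda$ is *Besse* if all its trajectories are closed. By theorems of Epstein and Wadsley [E, W], there is then a least $T>0$ with $\phi_\lambda^T=\mathrm{id}$. Moreover, all trajectories have minimal period $T$ except finitely many, whose minimal periods are $T/m_1,\dots,T/m_r$ with integers $m_i\geq2$. If there are no exceptions, $\lambda$ is *Zoll*. Put
$$
k_0(\lambda)=m_1+\dots+m_r-r+1=1+\#\{\text{closed orbits of period}<T\}.
$$
Then
$$
\tau_k(\lambda)<T\ \text{ for }k<k_0(\lambda),\qquad \tau_k(\lambda)=T\ \text{ for }k\ge k_0(\lambda).\tag{1}
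$$

**Theorem A.** *Let $k$ be a positive integer.*

*(i) If $\lambda_0$ is a local maximizer of $\rho_k$ in the $C^\infty$ topology, then $\lambda_0$ is Besse and $k_0(\lambda_0)=k$.*

*(ii) Every Besse form $\lambda_0$ with $k_0(\lambda_0)=k$ has a $C^2$-neighborhood in which $\rho_k(\lambda)\le\rho_k(\lambda_0)$. Equality holds there if and only if $\theta^*\lambda=c\lambda_0$ for a diffeomorphism $\theta$ and a constant $c>0$.*

Part (ii) follows from the next statement by counting orbits.

**Theorem B.** *Let $\lambda_0$ be a contact form with $\phi^1_{\lambda_0}=\mathrm{id}$, and let $\epsilon>0$. Every $\lambda$ sufficiently $C^2$-close to $\lambda_0$ has a closed orbit whose period $c\in(1-\epsilon,1+\epsilon)$ satisfies*
$$
c^2\operatorname{vol}(\lambda_0)\le\operatorname{vol}(\lambda),
$$
*with equality only if $\theta^*\lambda=c\lambda_0$ for a diffeomorphism $\theta$.*

### Previous results

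Theorem A, with $C^3$ in place of $C^2$, is the main theorem of Abbondandolo, Lange and Mazzucchelli [ALM]. It is applied to Ekeland–Hofer capacities in [BBLM]. The proof in [ALM] is the only one I know of. It builds a global surface of section from the Seifert invariants and shows that the surface survives perturbation. It then proves a refined fixed point theorem involving the Calabi invariant, using generating functions on a surface whose area form degenerates at the boundary.

The Zoll case $k=1$ has a longer history. Álvarez Paiva and Balacheff [APB] showed that local maximizers of $\rho_1$ are Zoll. The converse, in the $C^3$ topology, was proved for $S^3$ in [ABHS], for all 3-manifolds in [BK], and in all dimensions by Abbondandolo and Benedetti [AB]. The last proof uses a normal form derived from a theorem of Bottkol [B]. By refining that normal form, Abbondandolo, Benedetti and Edtmair [ABE] reached the $C^2$ topology. They also showed that the Zoll statement fails in the $C^1$ topology.

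### What is new

The main contribution is the proof of Theorem B in Sections 2 and 3. It needs no surface of section, Seifert invariant, Calabi invariant, generating function or normal form theorem. It makes no distinction between regular and exceptional orbits, or between Zoll and non-Zoll forms.

The proof also gives two statements that are, to my knowledge, new for non-Zoll forms: the $C^2$ topology in Theorem A, and the extension to all dimensions (Theorem C in Section 5).

Apart from the results quoted above to define $\rho_k$ and $k_0$, we use only textbook facts about manifolds and ordinary differential equations. No systolic result is assumed.

### The idea and its sources

We change coordinates by the explicit average (4). The Reeb field of $\lambda$ then becomes $R_{\lambda_0}+W$, where $W$ is invariant under the unperturbed flow up to an error that is small *relative to $|W|$ at each point*. Let $1+h$ be the action of the unperturbed orbits with respect to the transformed form. Near-invariance implies that $W$ is controlled by $h$ and $dh$, and that the change in volume is essentially $2\int h$. Rescaling $\lambda$ so that $\min h=0$ yields both the closed orbit and the inequality.

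Formula (4) is the classical averaging device for conjugating nearby actions of a compact group; compare [P2, GK]. Here we apply it to a flow that is not periodic and compute the defect exactly. The plan of changing coordinates and then studying the action of the unperturbed orbits comes from [AB]. Absorbing a non-invariant remainder into $h-\min h$ is in the spirit of the quasi-invariant forms of [ABE]. Our proof of Theorem A(i) streamlines the perturbation arguments of [APB, ALM].

## 2. An explicit change of coordinates

In Sections 2 and 3 we fix $\lambda_0$ with $\phi_{\lambda_0}^1=\mathrm{id}$, and write $R_0=R_{\lambda_0}$ and $\mu=\lambda_0\wedge d\lambda_0$.

### Making the circle action linear

We use the Mostow–Palais equivariant embedding [M, P1], which for the circle has a short proof. Take any embedding $F:Y\to\mathbb R^m$ and set
$$
F_j=\int_0^1e^{-2\pi ijt}\,F\circ\phi_{\lambda_0}^t\,dt,\qquad j\in\mathbb Z .
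$$
Then $F_j\circ\phi_{\lambda_0}^t=e^{2\pi ijt}F_j$, and the Fourier series $\sum_jF_j$ converges to $F$ in $C^1$. So some partial sum $\sum_{|j|\le M}F_j$ is an embedding, and hence so is the map $(F_j)_{|j|\le M}$.

We may therefore assume that $Y\subset\mathbb R^N$ and that $\phi^t_{\lambda_0}$ is the restriction of
$$
A_t=e^{tJ},\qquad J\text{ skew-symmetric},\qquad A_1=I .
$$
We give $Y$ the induced metric and view vector fields as maps $Y\to\mathbb R^N$, so that $R_0(x)=Jx$. For a differential form $\omega$, write $\bar\omega=\int_0^1A_t^*\omega\,dt$. This averaging commutes with $d$ and with $\iota_{R_0}$.

Let $P$ be the nearest-point projection onto $Y$, which is smooth on a small closed tubular neighborhood of $Y$. It commutes with the isometries $A_t$. Differentiating in $t$ gives
$$
dP_z(Jz)=JP(z).\tag{2}
$$

### Conventions

Let $\lambda$ be a contact form with Reeb field $R$ and Reeb flow $\phi^t$. We always assume that
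$$
\delta=\|\lambda-\lambda_0\|_{C^2}
$$
is sufficiently small. The symbol $O(q)$ denotes a quantity of norm at most $Cq$, where $C$ does not depend on $\lambda$, on the point of $Y$, or on $t\in[0,1]$. The intrinsic and Euclidean distances on $Y$ are comparable, so a map of $C^1$-norm $O(\delta)$ is $O(\delta)$-Lipschitz for the Euclidean distance.

The Reeb field depends smoothly on the pointwise values of $\lambda$ and $d\lambda$. Hence $\|R-R_0\|_{C^1}=O(\delta)$, and Gronwall's inequality gives
$$
\|\phi^t-A_t\|_{C^1(Y)}=O(\delta),\qquad t\in[0,1].\tag{3}
$$

### The averaging map

Define
$$
w(x)=\int_0^1A_{-t}\,\phi^t(x)\,dt,\qquad u=P\circ w:Y\to Y.\tag{4}
$$
By (3), both $w$ and $u$ are at $C^1$-distance $O(\delta)$ from the identity. So $u$ is a diffeomorphism, and $u^{-1}$ obeys the same bound. Put
$$
\alpha=u_*\lambda,\qquad \eta=\alpha-\lambda_0,\qquad W=u_*R-R_0 .
$$
The contact form $\alpha$ has Reeb field $R_0+W$ and the same volume as $\lambda$. Since $d\alpha=u_*d\lambda$ involves only first derivatives of $u^{-1}$, we have
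$$
|\eta|+|d\eta|=O(\delta).\tag{5}
$$

**Lemma 1.**

*(a) $\|W\|_{C^1}=O(\delta)$.*

*(b) $W(A_ty)=A_tW(y)+O(\delta|W(y)|)$ for all $y\in Y$ and $t\in[0,1]$.*

*Proof.* Let $v(x)=\phi^1(x)-x$. By (3), $\|v\|_{C^1}=O(\delta)$. Since $d\phi^t(R)=\partial_t\phi^t$, integration by parts in $t$ gives
$$
dw(R)=\int_0^1A_{-t}\,\partial_t\phi^t\,dt=v+Jw .
$$
Applying $dP_w$ and using (2), we get $du(R)=dP_w(v)+Ju$. In other words,
$$
W\circ u=dP_w(v).\tag{6}
$$
This proves (a), because $w$ and $u^{-1}$ are bounded in $C^1$.

Both $x$ and $x+v(x)$ lie on $Y$, so Taylor's formula gives
$$
v(x)=P(x+v(x))-P(x)=dP_x(v(x))+O(|v(x)|^2).
$$
As $v(x)$ and $w(x)-x$ are $O(\delta)$, it follows from (6) that
$$
W(u(x))=v(x)+O(\delta|v(x)|).\tag{7}
$$
In particular $|v(x)|\le2|W(u(x))|$.

Next, $\phi^t$ commutes with $\phi^1$, and $\phi^t-A_t$ is $O(\delta)$-Lipschitz. Therefore
$$
v(\phi^t(x))=\phi^t(\phi^1(x))-\phi^t(x)=A_tv(x)+O(\delta|v(x)|).
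$$
Write $y=u(x)$ and $y_t=u(\phi^t(x))$. By (7), the last equation becomes
$$
W(y_t)=A_tW(y)+O(\delta|W(y)|).\tag{8}
$$
The curve $y_t$ solves $\dot y_t=Jy_t+W(y_t)$. Hence $\frac{d}{dt}(A_{-t}y_t)=A_{-t}W(y_t)=O(|W(y)|)$, and so $|y_t-A_ty|=O(|W(y)|)$. By (a), replacing $y_t$ with $A_ty$ in (8) costs only another error $O(\delta|W(y)|)$. This proves (b). ∎

## 3. Proof of Theorem B

Define the invariant function $h$ and the one-form $\beta$ by
$$
h=\bar\eta(R_0),\qquad \beta=\iota_{R_0}d\eta .
$$
Thus $1+h(y)$ is the integral of $\alpha$ over the loop $t\mapsto A_ty$, $t\in[0,1]$. We have
$$
\eta(R_0)=-\alpha(W),\qquad \beta=-\iota_Wd\alpha,\qquad dh=-\iota_{R_0}d\bar\eta=-\bar\beta.\tag{9}
$$
The first two identities hold because $R_0+W$ is the Reeb field of $\alpha$. The third is Cartan's formula for $L_{R_0}\bar\eta=0$.

**Lemma 2.**

*(a) If $h$ and $dh$ vanish at the same point, then $\lambda$ has a closed orbit of period $1$.*

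*(b) $\int_Y|W|^2\mu=O(\delta)\int_Y|h|\,\mu$.*

*Proof.* Lemma 1(b) says that $A_t^*W=W+O(\delta|W|)$. By (5), $A_t^*\alpha=\lambda_0+O(\delta)$ and $A_t^*d\alpha=d\lambda_0+O(\delta)$. Averaging the first two identities in (9) therefore gives
$$
h=-\lambda_0(W)+O(\delta|W|),\qquad dh=\iota_Wd\lambda_0+O(\delta|W|).
$$
Fix a complex structure $K$ on $\ker\lambda_0$ compatible with $d\lambda_0$, and extend it to $TY$ by $KR_0=0$. The quadratic form $X\mapsto d\lambda_0(X,KX)+\lambda_0(X)^2$ is positive definite. So there is a constant $\kappa>0$ such that, for small $\delta$,
$$
dh(KW)-h\,\lambda_0(W)=d\lambda_0(W,KW)+\lambda_0(W)^2+O(\delta|W|^2)\ \ge\ \kappa|W|^2.\tag{10}
$$

(a) If $h$ and $dh$ vanish at $y$, then by invariance they vanish along the loop $t\mapsto A_ty$. By (10), so does $W$. The loop is thus a closed orbit of $\alpha$ of period $1$, and its preimage under $u$ is one of $\lambda$.

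(b) Integrate (10) and apply the divergence theorem for $\mu$:
$$
\kappa\int_Y|W|^2\mu\le-\int_Yh\,\big(\operatorname{div}(KW)+\lambda_0(W)\big)\,\mu .
$$
The factor in parentheses is $O(\delta)$ by Lemma 1(a). ∎

**Lemma 3.** $\displaystyle\operatorname{vol}(\lambda)-\operatorname{vol}(\lambda_0)=2\int_Yh\,\mu+O(\delta)\int_Y|h|\,\mu .$

*Proof.* Integration by parts in $t$ gives $\eta-\bar\eta=\int_0^1t\,\frac{d}{dt}A_t^*\eta\,dt$. Since $L_{R_0}\eta=\beta+d(\eta(R_0))$, there is a function $g$ with
$$
\eta=\bar\eta+\sigma+dg,\qquad\text{where }\ \sigma=\int_0^1t\,A_t^*\beta\,dt.\tag{11}
$$
We have $\beta(R_0)=0$. Also $\beta=O(|W|)$ by (9), and $|W|\circ A_t=O(|W|)$ by Lemma 1(b). Hence
$$
\sigma(R_0)=0,\qquad |\sigma|+|\beta|+|\bar\beta|=O(|W|).\tag{12}
$$

Consider the pairing $Q(a,b)=\int_Ya\wedge db$ on one-forms. By Stokes' theorem it is symmetric and vanishes when either argument is exact. It is invariant under $A_t$, so $Q(a,b)=Q(a,\bar b)$ whenever $a$ is invariant. With (11), this gives
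$$
\operatorname{vol}(\lambda)-\operatorname{vol}(\lambda_0)=2Q(\eta,\lambda_0)+Q(\eta,\eta)
=2Q(\bar\eta,\lambda_0)+Q(\bar\eta,\bar\eta)+Q(\sigma,\eta).
$$

Every form $\Theta$ of top degree satisfies $\Theta=\lambda_0\wedge\iota_{R_0}\Theta$. In particular, if $b$ is a one-form and $b\wedge\Omega$ has top degree, then
$$
b\wedge\Omega=b(R_0)\,\lambda_0\wedge\Omega-\lambda_0\wedge b\wedge\iota_{R_0}\Omega.\tag{13}
$$
We apply this to each of the three terms. First,
$$
Q(\bar\eta,\lambda_0)=\int_Yh\,\mu .
$$
Second, by (9), Stokes' theorem and (5),
$$
\begin{aligned}
Q(\bar\eta,\bar\eta)&=\int_Y\big(h\,\lambda_0\wedge d\bar\eta+\lambda_0\wedge\bar\eta\wedge dh\big)\\
&=\int_Yh\,\big(\lambda_0\wedge d\bar\eta-d(\lambda_0\wedge\bar\eta)\big)=O(\delta)\int_Y|h|\,\mu .
\end{aligned}
$$
Third, by (12) and Lemma 2(b),
$$
Q(\sigma,\eta)=-\int_Y\lambda_0\wedge\sigma\wedge\beta=O(1)\int_Y|W|^2\mu=O(\delta)\int_Y|h|\,\mu .
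$$
The lemma follows. ∎

*Proof of Theorem B.* Let $\mathcal V$ be a small open $C^2$-ball around $\lambda_0$ in which the lemmas hold and the error term in Lemma 3 has absolute value at most $\int_Y|h|\,\mu$. Write $h_\lambda$ for the function $h$ attached to $\lambda\in\mathcal V$. As $\lambda$ varies in the $C^2$ topology, $R$, $\phi^t$, $u$ and $u^{-1}$ vary continuously in $C^1$. Hence $\alpha$ and $h_\lambda$ vary continuously in $C^0$.

*Choosing the scale.* Suppose first that $\lambda=\lambda_0/c\in\mathcal V$ for a constant $c$. Then $\phi^t=A_{ct}$, so $u$ commutes with every $A_t$ and preserves $R_0$. Hence $\alpha(R_0)=1/c$, and
$$
h_{\lambda_0/c}\equiv\frac1c-1 .
$$
Shrink $\epsilon$ so that $\lambda_0/c\in\mathcal V$ for all $c\in[1-\epsilon,1+\epsilon]$. If $\lambda$ is close enough to $\lambda_0$, the function $c\mapsto\min h_{\lambda/c}$ is defined and continuous on this interval, positive at $1-\epsilon$, and negative at $1+\epsilon$. Let $c$ be a zero of this function. From now on $u,\alpha,\eta,W,h$ are the objects attached to $\lambda/c$, so that $\min h=0$.

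*The inequality.* At a minimum point of $h$, both $h$ and $dh$ vanish. By Lemma 2(a), $\lambda/c$ has a closed orbit of period $1$, so $\lambda$ has one of period $c$. Since $h\ge0$, Lemma 3 gives
$$
c^{-2}\operatorname{vol}(\lambda)-\operatorname{vol}(\lambda_0)\ \ge\ \int_Yh\,\mu\ \ge\ 0 .
$$

*The equality case.* If the left side is zero, then $h\equiv0$. Hence $W\equiv0$ by Lemma 2(b), so $\alpha$ has Reeb field $R_0$. We finish with Moser's argument. The forms $\alpha_s=\lambda_0+s\eta$, $s\in[0,1]$, are contact by (5), and they all have Reeb field $R_0$. Since $\eta(R_0)=0$, there is a unique vector field $Z_s\in\ker\alpha_s$ with $\iota_{Z_s}d\alpha_s=-\eta$. Its flow $\chi_s$ satisfies
$$
\frac{d}{ds}\chi_s^*\alpha_s=\chi_s^*(\iota_{Z_s}d\alpha_s+\eta)=0 .
$$
So $\chi_1^*\alpha=\lambda_0$, and $\theta=u^{-1}\circ\chi_1$ satisfies $\theta^*\lambda=c\lambda_0$. ∎

## 4. Proof of Theorem A

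### Part (ii)

Rescale $\lambda_0$ so that $T=1$. Then $\tau_k(\lambda_0)=1$, and $\lambda_0$ has exactly $k-1$ closed orbits of period less than $1$. Choose $\epsilon\in(0,1)$ so that all their periods are less than $1-\epsilon$.

These orbits are nondegenerate. Indeed, let $x$ lie on one of them, of period $t<1$. The fixed set of the isometry $A_t|_Y$ is a finite union of trajectories. Near $x$, the exponential map identifies this fixed set with the fixed space of $dA_t$ in $T_xY$. That space is therefore $\mathbb RR_0(x)$. So $1$ is not an eigenvalue of $dA_t$ on the invariant complement $\ker\lambda_0$.

By the implicit function theorem applied to Poincaré maps, each of these orbits persists under $C^1$-small perturbations of $R_0$, with a nearby trajectory and a nearby period. The continuations are distinct, because any two of the original orbits have disjoint trajectories or different periods. Thus every $\lambda$ sufficiently $C^2$-close to $\lambda_0$ has at least $k-1$ closed orbits of period less than $1-\epsilon$.

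Theorem B supplies one more closed orbit, of period $c>1-\epsilon$. Hence $\tau_k(\lambda)\le c$, and
$$
\rho_k(\lambda)\le\frac{c^2}{\operatorname{vol}(\lambda)}\le\frac1{\operatorname{vol}(\lambda_0)}=\rho_k(\lambda_0).
$$
If $\rho_k(\lambda)=\rho_k(\lambda_0)$, then equality holds in Theorem B, so $\theta^*\lambda=c\lambda_0$ for some diffeomorphism $\theta$. The converse follows from the invariance of $\rho_k$. ∎

### Part (i)

We use a weak form of Yorke's *period bound* [Y]: a nonconstant orbit $\gamma$ of period $t$ of an $L$-Lipschitz vector field on a subset of Euclidean space has $t\ge1/L$. To see this, let $m=\max|\dot\gamma|>0$. Since $\dot\gamma$ has mean zero,
$$
m\le\max_{a,b}|\dot\gamma(a)-\dot\gamma(b)|\le Lmt .
$$

Let $\lambda_0$ be a $C^\infty$-local maximizer of $\rho_k$, with Reeb field $R_0$, and let $\tau=\tau_k(\lambda_0)$. For a function $f\ge0$ that is not identically zero, consider
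$$
\lambda_s=\frac{\lambda_0}{1+sf},\qquad s>0 .
$$
We have $\operatorname{vol}(\lambda_s)=\int_Y(1+sf)^{-2}\lambda_0\wedge d\lambda_0<\operatorname{vol}(\lambda_0)$. Maximality forces $\tau_k(\lambda_s)<\tau$ for small $s$. That is,
$$
\text{for small }s>0,\ \ \lambda_s\text{ has at least }k\text{ closed orbits of period}<\tau.\tag{14}
$$
The Reeb field of $\lambda_s$ is
$$
R_s=(1+sf)R_0+sX,\qquad\text{where }X\in\ker\lambda_0,\quad \iota_Xd\lambda_0=df(R_0)\lambda_0-df .
$$
Outside $U=\{f>0\}$ both $f$ and $df$ vanish, so $R_s=R_0$ there. Hence a closed orbit of $\lambda_s$ that avoids $U$ is also a closed orbit of $\lambda_0$.

*Step 1: $\lambda_0$ is Besse and $k_0(\lambda_0)\le k$.* The form $\lambda_0$ has at most $k-1$ closed orbits of period less than $\tau$. So by (14), some closed orbit of $\lambda_s$ of period less than $\tau$ meets $U$. By the period bound, applied after embedding $Y$ in a Euclidean space, these periods stay away from $0$ as $s\to0$. Passing to a subsequence, we obtain a closed orbit of $\lambda_0$ of period at most $\tau$ that meets $\operatorname{supp}f$.

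Since $f$ is arbitrary, the points on closed orbits of $\lambda_0$ of period at most $\tau$ are dense in $Y$. They form a closed set, again by the period bound, so they fill $Y$. Hence $\lambda_0$ is Besse. Some trajectory has minimal period $T$, so $T\le\tau$. By (1), $k_0(\lambda_0)\le k$ and $\tau=T$.

*Step 2: $k\le k_0(\lambda_0)$.* Take a small open disk $D$ transverse to a trajectory of minimal period $T$. The flow identifies a neighborhood of this trajectory with $D\times\mathbb R/T\mathbb Z$. There $d\lambda_0$ is the pullback of a symplectic form $\omega$ on $D$.

Let $f\geq 0$ be a compactly supported bump function on $D$ with exactly one critical point $p$ in $\{f>0\}$, and regard it as a flow-invariant function on $Y$. Then $df(R_s)=0$, so the flow of $R_s$ preserves $U$. Moreover, $R_s$ projects to the vector field $sX_f$ on $D$, where $\iota_{X_f}\omega=-df$.

By the period bound, for small $s$ the field $sX_f$ has no nonconstant orbit of period less than $T$. So a closed orbit of $\lambda_s$ of period less than $T$ that meets $U$ lies over $p$. The trajectory over $p$ has minimal period $T/(1+sf(p))>T/2$, so it contributes just one such orbit. At most $k_0(\lambda_0)-1$ closed orbits of period less than $T$ avoid $U$. By (14), $k\le k_0(\lambda_0)$. ∎

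This completes the proof of Theorem A.

## 5. Higher dimensions

Now let $Y$ be closed and connected of dimension $2n-1\ge3$. Set
$$
\operatorname{vol}(\lambda)=\int_Y\lambda\wedge d\lambda^{n-1},\qquad \rho_k(\lambda)=\frac{\tau_k(\lambda)^n}{\operatorname{vol}(\lambda)} .
$$
By Wadsley's theorem [W], the Reeb flow of a Besse form still has a least common period $T$. Define
$$
k_0(\lambda)=1+\#\{\text{closed orbits of period}<T\},
$$
which may now be infinite. Then (1) still holds.

For example, let $m_1,\dots,m_n$ be pairwise coprime positive integers. The standard contact form on the ellipsoid $\{\pi\sum_j m_j|z_j|^2=1\}\subset\mathbb C^n$ is Besse, with $k_0=1+\sum_j(m_j-1)$.

**Theorem C.** *In dimension $2n-1\geq 3$, Theorem B holds with $c^n$ in place of $c^2$, and Theorem A(ii) holds as stated. Theorem A(i) holds for every $\lambda_0$ with $\rho_k(\lambda_0)<\infty$.*

*Proof.* Apart from the exponent $2$ in the scaling of the volume, which becomes $n$, the dimension was used in two places.

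The first is the existence of a trajectory of minimal period $T$, in part (i). Any other trajectory lies in the fixed set of $\phi_{\lambda_0}^{T/m}$ for some integer $m\ge2$. These maps are nontrivial isometries of a connected manifold, so their fixed sets have measure zero and cannot cover $Y$.

The second is Lemma 3. With $\mu=\lambda_0\wedge d\lambda_0^{n-1}$, we claim that
$$
\operatorname{vol}(\lambda)-\operatorname{vol}(\lambda_0)=n\int_Yh\,\mu+O(\delta)\int_Y|h|\,\mu.\tag{15}
$$
Lemmas 1 and 2 and formulas (11)–(13) hold unchanged. For any one-form $a$, put $V(a)=\int_Ya\wedge da^{n-1}$. Given one-forms $a$ and $b$, let $\omega_s=da+s\,db$. Stokes' theorem gives $\frac{d}{ds}V(a+sb)=n\int_Yb\wedge\omega_s^{n-1}$. So by (13),
$$
V(a+b)-V(a)=n\int_0^1\!\!\int_Y\Big(b(R_0)\,\lambda_0\wedge\omega_s-(n-1)\,\lambda_0\wedge b\wedge\iota_{R_0}\omega_s\Big)\wedge\omega_s^{n-2}\,ds .
$$

First take $a=\lambda_0$ and $b=\bar\eta$. Then $b(R_0)=h$, $\omega_s=d\lambda_0+O(\delta)$, and $\iota_{R_0}\omega_s=-s\,dh$. Since $\omega_s$ is closed,
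$$
\int_Y\lambda_0\wedge\bar\eta\wedge dh\wedge\omega_s^{n-2}=-\int_Yh\,d(\lambda_0\wedge\bar\eta)\wedge\omega_s^{n-2}=O(\delta)\int_Y|h|\,\mu .
$$
Therefore
$$
V(\lambda_0+\bar\eta)-\operatorname{vol}(\lambda_0)=n\int_Yh\,\mu+O(\delta)\int_Y|h|\,\mu .
$$

Next take $a=\lambda_0+\bar\eta$ and $b=\sigma$. By (11), $a+b=\alpha-dg$, so $V(a+b)=\operatorname{vol}(\lambda)$. The form $\omega_s=d\lambda_0+(1-s)\,d\bar\eta+s\,d\eta$ is bounded by (5). By (12), $b(R_0)=0$, and both $b$ and $\iota_{R_0}\omega_s=(1-s)\bar\beta+s\beta$ are $O(|W|)$. With Lemma 2(b), this gives
$$
\operatorname{vol}(\lambda)-V(\lambda_0+\bar\eta)=O(1)\int_Y|W|^2\mu=O(\delta)\int_Y|h|\,\mu .
$$
Adding the last two displays proves (15). The rest of Sections 3 and 4 applies as written. ∎
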